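\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}

\begin{document}

\title{Quantum feedback cooling of a trapped particle below the homodyne limit via photon counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle in a trap of frequency $\nu$ whose momentum is monitored at constant strength with collection efficiency $\epsilon$. Linear feedback of the homodyne current is known to cool it to the energy $\hbar\nu/(2\sqrt\epsilon)$. We prove that with a homodyne record no feedback Hamiltonian, however nonlinear, does better. When photon counting is also available, the same probe gives a lower time-averaged energy for every $\epsilon<1$. For small $\epsilon$ we construct a cooling cycle which reaches $\hbar\nu/\sqrt{\epsilon\ln(1/\epsilon)}$ to leading order. We prove that this value, including its prefactor, is optimal among all adaptive combinations of counting and homodyne detection. The results refer to the Lamb-Dicke limit and to fast, unrestricted unitary control of the motion.
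\end{abstract}

\maketitle

\section{Introduction}

In feedback cooling the light that reveals the motion of a particle also heats it, and the final temperature depends on how much of this light is detected \cite{WM93,Mancini,DJ,WMBook}. The method has been demonstrated with a single ion \cite{Bushev} and has brought membranes and levitated particles close to their ground state \cite{Rossi,Magrini,Tebbenjohanns}. For an ion whose velocity is read out by electromagnetically induced transparency (EIT), Rabl, Steixner and Zoller \cite{RSZ} obtained in the Lamb-Dicke limit the minimal energy
\begin{equation}\label{eq:Ehom}
E_{\rm hom}=\frac{\hbar\nu}{2\sqrt\epsilon}\,,
\end{equation}
where $\nu$ is the trap frequency and $\epsilon$ the collection efficiency. Optimal linear estimation and control give the same value \cite{DJ,WD}. Recent studies of the thermodynamic cooling limit \cite{Kumasaki} and of adjustable measurement strengths and angles \cite{Sabbagh25,Sabbagh26} assume Gaussian states. In the latter works the long-time purity without a bath is $\sqrt\epsilon$, which again corresponds to Eq.~\eqref{eq:Ehom}. The known routes to lower energies add a resource, such as sideband asymmetry \cite{Morigi,RSZ}, squeezed light \cite{Schaefermeier}, coherent feedback \cite{Hamerly}, or the projective readout of an internal state \cite{Eschner}.

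Here we keep the probe, its linear coupling to the motion and the efficiency exactly as in Ref.~\cite{RSZ}, and optimize over the detection and the feedback. We find that Eq.~\eqref{eq:Ehom} is the exact limit for homodyne detection, that photon counting goes below it, and that the optimal energy has a different dependence on $\epsilon$. The cooling protocols borrow two classical ideas. One is pulse-position modulation \cite{Pierce}, in the form given by Asoodeh, Lapidoth and Wang \cite{ALW}, where the sender stops at the first detected photon. The other is to reset a diffusing system when it crosses a threshold \cite{Astrom}. The lower bounds rest on an entropy balance, as used for classical control over noisy channels \cite{Tatikonda} and in quantum feedback \cite{DJJ,Kumasaki}. A related result for a single efficient position measurement is that Gaussian states maximize the entropy reduction \cite{HolevoYashin}.

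Section~\ref{sec:Overview} explains the physical ideas and collects the results. In Section~\ref{sec:Model} we define the model and the admissible feedback strategies. Two cooling protocols are analyzed in Section~\ref{sec:Feedback}, and the lower bounds are derived in Section~\ref{sec:Limits}. Two technical steps are carried out in Appendixes~\ref{app:Reset} and~\ref{app:Count}.

\section{Overview and Summary}\label{sec:Overview}

This section is meant to be read on its own. The arguments in Subsections~\ref{sub:Cold} and~\ref{sub:One} are estimates, and the statements in Subsection~\ref{sub:Results} are derived in the later sections.

\subsection{Continuous observation and cold damping}\label{sub:Cold}

We use dimensionless operators with $[\hat z,\hat p]=i$, so that the trap energy is $\hbar\nu\hat h$ with
\[
\hat h=\tfrac12(\hat z^2+\hat p^2)=\hat n+\tfrac12\,.
\]
An atom near the EIT dark resonance scatters photons at the rate $\Gamma_0\av{\hat p^2}$, where $\Gamma_0$ is the measurement strength \cite{RSZ}. A fraction $\epsilon$ of them is collected. From now on times are given in units of $\Gamma_0^{-1}$ and energies in units of $\hbar\nu$.

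Equation~\eqref{eq:Ehom} can be read as a balance of entropies. For a Gaussian state with large occupation, the back action produces entropy at the rate $1/(2\av{\hat z^2})$. The homodyne signal removes entropy at the rate $2\epsilon\av{\hat p^2}$, which is two nats per collected photon. Equating the rates gives $\av{\hat z^2}\av{\hat p^2}=1/(4\epsilon)$.

\subsection{Resetting the motion with one photon}\label{sub:One}

A counted photon can carry far more than two nats in its arrival time. Suppose the controller moves one trap level after another to a large momentum $Q$, each for its own short time slot. The detector clicks during the slot of the occupied level. The controller then knows the level and maps it to the ground state.

The excursion has the energy $Q^2/2$, but it ends after a mean time $1/(\epsilon Q^2)$. Its contribution to the time integral of the energy is therefore
\begin{equation}\label{eq:Price}
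\frac{Q^2}{2}\times\frac{1}{\epsilon Q^2}=\frac{1}{2\epsilon}\,.
\end{equation}
This price does not depend on $Q$ or on the number of levels, and testing an empty level costs nothing.

One photon can thus remove the whole entropy of the motion. At an energy near $\epsilon^{-1/2}$ this is about $\frac12\ln(1/\epsilon)$ nats. Replacing the two nats in the balance above by this number suggests $\av{\hat z^2}\av{\hat p^2}\simeq1/[\epsilon\ln(1/\epsilon)]$.

\subsection{Results: Photon Counting vs. Homodyne Detection}\label{sub:Results}

We compare strategies by the long-time average $\bar E$ of the trap energy. The average includes all measurement records and all excursions to large momentum, and the probe is never switched off.

\emph{Homodyne detection}. For homodyne or heterodyne detection with adaptive phases and any feedback Hamiltonian,
\begin{equation}\label{eq:R1}
\bar E\ge\frac{1}{2\sqrt\epsilon}\,.
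\end{equation}
The value which Ref.~\cite{RSZ} found by optimizing a single gain is therefore optimal also among nonlinear and non-Markovian strategies.

\emph{Cold damping with resets}. If the cold damping loop is interrupted by frequent resets of the levels $n\ge N$, one can approach
\begin{equation}\label{eq:R2}
\bar E=\frac{1}{2\sqrt\epsilon}\left[1-J\left(N-\frac1{\sqrt\epsilon}\right)\right].
\end{equation}
Here $J>0$ is the rate of successful resets, given by Eq.~\eqref{eq:J} with $G=2\sqrt\epsilon$. For every $0<\epsilon<1$, any threshold $N>1/\sqrt\epsilon$ gives an energy below Eq.~\eqref{eq:Ehom}.

\emph{Low collection efficiency}. For $\epsilon<e^{-4}$ a cycle of squeezing, damping and complete resets approaches
\begin{equation}\label{eq:R3}
\bar E=\frac{\sqrt y}{2\sqrt\epsilon}\,,
\end{equation}
where $y\in(\epsilon,1)$ is the solution of
\begin{equation}\label{eq:y}
y\ln\frac y\epsilon+(1-y)\ln\frac{1-y}{1-\epsilon}=4\,.
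\end{equation}
This cycle is asymptotically optimal. Let $E_{\rm opt}$ be the infimum of $\bar E$ over all strategies of Section~\ref{sec:Model}. Our main result is that, for $\epsilon\to0$ and with units restored,
\begin{equation}\label{eq:Main}
E_{\rm opt}=\frac{\hbar\nu}{\sqrt{\epsilon\ln(1/\epsilon)}}
\left[1+O\!\left(\frac{\ln\ln(1/\epsilon)}{\ln(1/\epsilon)}\right)\right].
\end{equation}
The ratio $E_{\rm hom}/E_{\rm opt}\simeq\frac12\sqrt{\ln(1/\epsilon)}$ grows slowly but without bound.

\section{The model}\label{sec:Model}

We start from the effective description of the resonant EIT readout in the Lamb-Dicke limit derived in Ref.~\cite{RSZ}. The scattered field couples to $\hat p$, and the back action on the motional state $\mu$ is
\begin{equation}
\mD[\hat p]\mu=-\tfrac12[\hat p,[\hat p,\mu]]\,,
\end{equation}
where $\mD[\hat c]\mu=\hat c\mu\hat c^\dag-\frac12\{\hat c^\dag\hat c,\mu\}$. A quarter turn in phase space gives the usual model of a continuous position measurement, so our results also hold there.

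\subsection{Conditioned master equation}

The collected light may be divided among channels $\alpha$ with efficiencies $\epsilon_\alpha$, where $\sum_\alpha\epsilon_\alpha=\epsilon$. The conditioned state obeys the It\^o equation \cite{WMBook}
\begin{equation}\label{eq:SME}
d\mu_c=-i[H(t),\mu_c]dt+\mD[\hat p]\mu_c\,dt+\sum_\alpha d\mathcal M_\alpha\,.
\end{equation}
A homodyne channel with local oscillator phase $\phi$ contributes
\begin{equation}\label{eq:Hom}
d\mathcal M_\alpha=\sqrt{\epsilon_\alpha}\left(e^{-i\phi}\tilde p\mu_c+e^{i\phi}\mu_c\tilde p\right)dW_\alpha\,,
\end{equation}
with $\tilde p=\hat p-\av{\hat p}_c$ and a Wiener increment $dW_\alpha$. Heterodyne detection corresponds to two such channels.

A photon counter, in front of which a coherent amplitude $\beta$ is added to the field, contributes
\begin{equation}\label{eq:Count}
d\mathcal M_\alpha=\left(\frac{\hat c\mu_c\hat c^\dag}{\av{\hat c^\dag\hat c}_c}-\mu_c\right)\left(d\mathcal N_\alpha-\epsilon_\alpha\av{\hat c^\dag\hat c}_c\,dt\right).
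\end{equation}
Here $\hat c=\hat p+\beta$, and $\mathcal N_\alpha$ counts clicks, which occur at the rate $\epsilon_\alpha\av{\hat c^\dag\hat c}_c$. The value $\beta=0$ means that the carrier of the probe has been cancelled.

\subsection{Feedback strategies}

A strategy chooses the channels, their parameters and the Hamiltonian $H(t)$ as arbitrary functions of the past record. The Hamiltonian includes the trap and acts on the motion only. Instantaneous unitaries are allowed, including direct feedback of the current \cite{WM93}. No ancilla and no further measurement are available.

We assume that the initial energy is finite and that the mean energy is integrable over finite times. With $\mathbb E$ denoting the average over records, the figure of merit is
\begin{equation}
\bar E=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\av{\hat h}_c\,dt\,.
\end{equation}
In a steady state this is the energy considered in Ref.~\cite{RSZ}.

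Cold damping is the strategy with one homodyne channel at $\phi=0$ and a force proportional to the current. For a gain $G$ the averaged state $\mu=\mathbb E\mu_c$ obeys \cite{RSZ}
\begin{equation}\label{eq:FME}
\begin{split}
\dot\mu=&-i[H,\mu]+\mD[\hat p]\mu\\
&-i\frac G2[\hat z,\hat p\mu+\mu\hat p]-\frac{G^2}{8\epsilon}[\hat z,[\hat z,\mu]]\,,
\end{split}
\end{equation}
where $H$ is the part of the Hamiltonian that does not depend on the record.

\subsection{Reset operation}\label{sub:Reset}

The precise form of Eq.~\eqref{eq:Price} is the following statement, which is proved in Appendix~\ref{app:Reset}.

Let $\mu$ be a state of finite energy with trap populations $P_n$. Fix an integer $N\ge0$ and an accuracy $\delta>0$. Let $P_n^*$ be the distribution obtained by moving all the weight with $n\ge N$ to $n=0$. Then there is a strategy of fixed duration $\tau\le\delta$, using one counter with $\beta=0$, such that
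\begin{equation}\label{eq:Cost}
\int_0^\tau\mathbb E\av{\hat h}_c\,dt\le\frac1{2\epsilon}\sum_{n\ge N}P_n+\delta\,.
\end{equation}
Its final populations $P'_n$, averaged over all records, satisfy
\begin{equation}\label{eq:Accuracy}
\sum_n(n+1)\,|P'_n-P^*_n|\le\delta\,.
\end{equation}
The operation makes no use of earlier records, so we may apply it to the averaged state. Its parameters depend on that state and on $\delta$, and they can be fixed in advance for each use.

\section{Feedback Cooling}\label{sec:Feedback}

We now alternate the evolution~\eqref{eq:FME} with resets and derive Eqs.~\eqref{eq:R2} and~\eqref{eq:R3}.

\subsection{Feedback cooling with a threshold}

When the rotation in the trap is fast, Eq.~\eqref{eq:FME} reduces to the rate equation
\begin{equation}\label{eq:Rate}
\begin{split}
\dot P_n={}&A_-\left[(n+1)P_{n+1}-nP_n\right]\\
&+A_+\left[nP_{n-1}-(n+1)P_n\right],
\end{split}
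\end{equation}
with
\[
A_\pm=\frac12\left(1\mp G+\frac{G^2}{4\epsilon}\right).
\]
This is the regime $\nu\gg\Gamma_0$ in which Eq.~\eqref{eq:Ehom} is obtained. It can be enforced to any accuracy by adding a large multiple of $\hat n$ to $H$. We take $G>0$ and note that $A_+\ge(1-\epsilon)/2>0$.

After each interval $\Delta t$ we apply a reset with threshold $N\ge1$. Consider first ideal resets, $\delta=0$. The populations after the resets then follow an ergodic Markov chain on $\{0,\dots,N-1\}$. For $\Delta t\to0$ it becomes the process~\eqref{eq:Rate} in which an atom arriving at level $N$ is returned to level $0$ at once.

In the steady state the same current flows through each step of the ladder,
\begin{equation}\label{eq:Current}
J=(n+1)(A_+P_n-A_-P_{n+1})\,,\quad 0\le n<N\,,
\end{equation}
with $P_N=0$. The solution is
\[
P_n=\frac J{A_+}\sum_{k=n+1}^N\frac1k\left(\frac{A_-}{A_+}\right)^{k-n-1}.
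\]
Normalization and $A_--A_+=G$ give
\begin{equation}\label{eq:J}
\frac1J=\frac1G\sum_{k=1}^N\frac{(A_-/A_+)^k-1}{k}\,.
\end{equation}
Summing Eq.~\eqref{eq:Current} over $n$ yields $NJ=A_+-G\av{\hat n}$. By Eq.~\eqref{eq:Cost} the resets add at most $J/(2\epsilon)$ to the average energy. The total, $\av{\hat n}+\frac12+J/(2\epsilon)$, is
\begin{equation}\label{eq:Ethreshold}
\bar E=\frac12\left(\frac1G+\frac G{4\epsilon}\right)-J\left(\frac NG-\frac1{2\epsilon}\right).
\end{equation}
For $G=2\sqrt\epsilon$ this is Eq.~\eqref{eq:R2}.

To account for imperfect resets, we choose the accuracy $2^{-i}\delta$ for the $i$th one. Over any length of time the ideal evolution maps level $n$ to a distribution with mean at most $n+A_+/G$. It therefore amplifies errors in the norm of Eq.~\eqref{eq:Accuracy} by at most a factor $1+A_+/G$. The accumulated error stays of order $\delta$ at all times, and the total duration of the resets is at most $\delta$. Corrections to the rate equation are made summable in the same way. Hence Eq.~\eqref{eq:Ethreshold} can be approached arbitrarily closely.

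\emph{Discussion}. The first term of Eq.~\eqref{eq:Ethreshold} is the energy for cold damping alone. The second compares two ways of removing $N$ quanta. Damping them costs $N/G$ in integrated energy, while a reset costs $1/(2\epsilon)$. For $\epsilon=0.1$, $G=0.4$ and $N=4$ the formula gives $\bar E=1.41$, compared with $E_{\rm hom}=1.58$. For $\epsilon=0.05$, $G=0.3$ and $N=6$ it gives $1.95$, compared with $2.24$.

\subsection{Feedback cooling at low collection efficiency}\label{sub:Cycle}

For small $\epsilon$ a reset is expensive and should be postponed. We achieve this by holding $\av{\hat z^2}$ at a large value $v$, where entropy is produced slowly, and letting the entropy accumulate in the momentum. Choose $v$ such that $y=4\epsilon v^2$ lies in $(\epsilon,1)$, and define $u(t)$ by
\begin{equation}\label{eq:u}
\dot u=u(1-u)/v\,,\qquad u(0)=\epsilon\,.
\end{equation}

A cycle begins in the ground state, which is squeezed at once to $\av{\hat z^2}=v$ and $\av{\hat p^2}=1/(4v)$. It then evolves under Eq.~\eqref{eq:FME} with
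\begin{equation}
H=-\frac{\hat z\hat p+\hat p\hat z}{4v}\,,\qquad G(t)=\frac{u(t)}v\,.
\end{equation}
The second moments obey the exact equations
\begin{equation}\label{eq:Moments}
\begin{split}
\frac d{dt}\av{\hat z^2}&=1-\frac{\av{\hat z^2}}v\,,\\
\frac d{dt}\av{\hat p^2}&=\left(\frac1v-2G\right)\av{\hat p^2}+\frac{G^2}{4\epsilon}\,.
\end{split}
\end{equation}
Their solution is $\av{\hat z^2}=v$ and $\av{\hat p^2}=u/(4\epsilon v)$. When $u=y$ the two moments are equal, and we close the cycle by a complete reset, $N=0$.

A reset of accuracy $\delta$ leaves $\av{\hat n}\le\delta$, and hence $\av{\hat z^2},\av{\hat p^2}=\frac12+O(\sqrt\delta)$. Since Eqs.~\eqref{eq:Moments} are linear and hold for any state, the resulting correction to each cycle is $O(\sqrt\delta)$. It does not accumulate, and we let $\delta\to0$.

From Eq.~\eqref{eq:u} the duration of the cycle and the integrated momentum variance are
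\begin{equation}
\begin{split}
T_c&=v\left[\ln\frac y\epsilon+\ln\frac{1-\epsilon}{1-y}\right],\\
\int_0^{T_c}\av{\hat p^2}\,dt&=\frac1{4\epsilon}\ln\frac{1-\epsilon}{1-y}\,.
\end{split}
\end{equation}
Adding the price $1/(2\epsilon)$ of the reset, we obtain
\begin{equation}
\bar E=\frac v2+\frac1{8\epsilon T_c}\left[\ln\frac{1-\epsilon}{1-y}+4\right].
\end{equation}
The left side of Eq.~\eqref{eq:y} increases from $0$ to $\ln(1/\epsilon)$ on the interval $(\epsilon,1)$, so that equation has a unique solution for $\epsilon<e^{-4}$. For this solution the square bracket equals $yT_c/v$. Therefore $\bar E=v$, which is Eq.~\eqref{eq:R3}.

Let $x=\ln(1/\epsilon)$, and let $h_2(y)=-y\ln y-(1-y)\ln(1-y)$. Equation~\eqref{eq:y} implies $xy\le4+h_2(y)$. It follows first that $y\le5/x$, and then that $xy\le4+O(\ln x/x)$. Thus
\begin{equation}\label{eq:Upper}
E_{\rm opt}\le\frac{1+O(\ln x/x)}{\sqrt{\epsilon x}}\,.
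\end{equation}

\section{Homodyne Detection vs. Photon Counting}\label{sec:Limits}

We turn to lower bounds that hold for every feedback Hamiltonian. The method is to follow a function of the conditioned state which no unitary can change. Throughout this section $0<\epsilon<1$, since Eq.~\eqref{eq:R1} is trivial for $\epsilon=1$.

\subsection{Entropy balance}

The von Neumann entropy is unbounded, and its derivative is singular at small eigenvalues. We use instead a regularized negative entropy,
\begin{equation}
F(\mu)=\Tr f(\mu)\,,\quad f(\lambda)=(\lambda+\theta)\ln\left(1+\frac\lambda\theta\right)-\lambda\,,
\end{equation}
with $\theta>0$. Since $f(0)=0$ and $f'(\lambda)=\ln(1+\lambda/\theta)$, the function $F$ is smooth and
\[
0\le F\le\ell:=\ln(1+1/\theta)\,.
\]

Let $\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues of $\mu_c$, and take matrix elements in its eigenbasis. We write
\begin{equation}
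s_{ij}=\lambda_i+\lambda_j\,,\qquad d_{ij}=\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}\,,
\end{equation}
with $d_{ij}=f''(\lambda_i)$ for equal eigenvalues. Pairs with $s_{ij}=0$ are omitted from the sums in this section. The second derivative of $F$ in a Hermitian direction $\Delta$ is $\sum_{ij}d_{ij}|\Delta_{ij}|^2$ \cite{Bhatia}. Because $1/d_{ij}$ is the logarithmic mean of $\lambda_i+\theta$ and $\lambda_j+\theta$, it lies between their geometric and arithmetic means. Hence
\begin{equation}\label{eq:Means}
d_{ij}\ge\frac2{s_{ij}+2\theta}\,,\qquad d_{ij}\sqrt{\lambda_i\lambda_j}\le1\,.
\end{equation}

We denote by $\dot F$ the drift of $F(\mu_c)$ under Eq.~\eqref{eq:SME}. The Hamiltonian does not contribute to it. The back action contributes
\begin{equation}\label{eq:Production}
\begin{split}
\Tr\{f'(\mu_c)\mD[\hat p]\mu_c\}&=-\frac12\sum_{ij}|p_{ij}|^2d_{ij}(\lambda_i-\lambda_j)^2\\
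&\le-\tfrac12\mI_\theta\,,
\end{split}
\end{equation}
where
\begin{equation}
\mI_\theta=2\sum_{ij}|p_{ij}|^2\frac{(\lambda_i-\lambda_j)^2}{s_{ij}+2\theta}\,.
\end{equation}
For $\theta=0$ this is the quantum Fisher information for displacements of the position, which satisfies $\mI_0\av{\hat z^2}_c\ge1$ \cite{BC}. We need a version of this inequality for $\theta>0$.

Fix $\kappa>0$ and an integer $M\ge1$, and set $q_i=\max(\lambda_i-\kappa,0)$. The $M$ largest eigenvalues sum to at least the population of the $M$ lowest trap levels. Therefore $\sum_{i\ge M}\lambda_i\le\av{\hat h}_c/M$ and
\[
\sum_iq_i\ge1-M\kappa-\av{\hat h}_c/M\,.
\]
The canonical commutator gives
\[
\sum_iq_i=-i\sum_{ij}(q_i-q_j)z_{ij}p_{ji}\,.
\]
With $\sum_{ij}|z_{ij}|^2s_{ij}=2\av{\hat z^2}_c$, the Cauchy-Schwarz inequality yields
\[
\Big(\sum_iq_i\Big)^2\le2\av{\hat z^2}_c\sum_{ij}|p_{ij}|^2\frac{(q_i-q_j)^2}{s_{ij}}\,.
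\]
Now $|q_i-q_j|\le|\lambda_i-\lambda_j|$, and only pairs with $s_{ij}>\kappa$ contribute. For these pairs $s_{ij}+2\theta\le(1+2\theta/\kappa)s_{ij}$. We obtain
\begin{equation}\label{eq:CR}
1-M\kappa-\frac{\av{\hat h}_c}M\le\sqrt{\left(1+\frac{2\theta}\kappa\right)\mI_\theta\,\av{\hat z^2}_c}\,.
\end{equation}

Suppose that for some positive constants $a$, $b$ and $\theta'$ the drift satisfies
\begin{equation}\label{eq:Drift}
\dot F\le a\left(b\av{\hat p^2}_c-\mI_{\theta'}\right)
\end{equation}
in every state. Let an overline denote the average over records and over $[0,T]$. The noise terms have zero mean and $F$ is bounded, so
\[
\overline{\mI_{\theta'}}\le b\,\overline{\av{\hat p^2}_c}+\frac{\ell}{aT}\,.
\]
We average Eq.~\eqref{eq:CR}, taken at $\theta'$, and apply the Cauchy-Schwarz inequality to its right side. We then use $\overline{\av{\hat z^2}_c}\;\overline{\av{\hat p^2}_c}\le\big(\overline{\av{\hat h}_c}\big)^2$. Unless $\bar E$ is infinite, the term $\ell/(aT)$ drops out for $T\to\infty$. In either case
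\begin{equation}\label{eq:Bound}
\bar E\ge\frac{1-M\kappa}{1/M+\sqrt{(1+2\theta'/\kappa)\,b}}\,.
\end{equation}
It remains to find $b$ for each type of detection.

\subsection{Cooling limit for homodyne detection}

The matrix elements of the bracket in Eq.~\eqref{eq:Hom} have modulus at most $s_{ij}|\tilde p_{ij}|$, for any phase. If all channels are of this type, It\^o's formula gives
\begin{equation}\label{eq:HomDrift}
\dot F\le-\frac12\sum_{ij}|\tilde p_{ij}|^2d_{ij}\left[(\lambda_i-\lambda_j)^2-\epsilon s_{ij}^2\right].
\end{equation}
For a given pair we abbreviate $s=s_{ij}$, $r=(\lambda_i-\lambda_j)/s$ and $w=s/(s+2\theta)$. Then $d_{ij}=2\artanh(wr)/(sr)$, and
\begin{equation}
\dot F\le-\sum_{ij}|\tilde p_{ij}|^2\,s\,(r^2-\epsilon)\frac{\artanh(wr)}r\,.
\end{equation}
The last factor increases with $|r|$, while $r^2-\epsilon$ changes sign at $|r|=\sqrt\epsilon$. Consequently
\begin{equation}
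(r^2-\epsilon)\frac{\artanh(wr)}r\ge(r^2-\epsilon)\,\zeta(w)\,,
\end{equation}
with $\zeta(w)=\artanh(w\sqrt\epsilon)/\sqrt\epsilon$.

In the term proportional to $\epsilon$ we use $\zeta(w)\le\zeta(1)$ and $\sum_{ij}|\tilde p_{ij}|^2s_{ij}\le2\av{\hat p^2}_c$. For the term proportional to $r^2$ we note that $\zeta(w)\ge w$, so that
\[
\frac{d(1/\zeta)}{d(1/w)}=\frac{w^2}{\zeta^2(1-\epsilon w^2)}\le\frac1{1-\epsilon}\,.
\]
Integrating from $1$ to $1/w=1+2\theta/s$ gives
\[
\frac s{\zeta(w)}\le\frac{s+2\theta'}{\zeta(1)}\,,\qquad\theta'=\frac{\zeta(1)\,\theta}{1-\epsilon}\,.
\]
The two estimates combine to
\begin{equation}
\dot F\le\frac{\zeta(1)}2\left(4\epsilon\av{\hat p^2}_c-\mI_{\theta'}\right).
\end{equation}
This is Eq.~\eqref{eq:Drift} with $b=4\epsilon$ for every $\theta$. In Eq.~\eqref{eq:Bound} we take $\theta\to0$, then $\kappa\to0$, and finally $M\to\infty$. The result is Eq.~\eqref{eq:R1}.

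\subsection{Cooling limit with photon counting}

For a general strategy we assign a fraction $\epsilon_\alpha$ of the back action to each channel. The drift then reads
\begin{equation}\label{eq:Split}
\dot F=(1-\epsilon)\Tr\{f'(\mu_c)\mD[\hat p]\mu_c\}+\sum_\alpha\epsilon_\alpha\Phi_\alpha\,,
\end{equation}
where $\Phi_\alpha$ is the drift that channel $\alpha$ would cause at unit efficiency.

For a homodyne channel, Eq.~\eqref{eq:HomDrift} at $\epsilon=1$ and Eq.~\eqref{eq:Means} give
\[
\Phi_\alpha\le2\sum_{ij}|\tilde p_{ij}|^2\sqrt{\lambda_i\lambda_j}\le2\av{\hat p^2}_c\,.
\]
For a counting channel we show in Appendix~\ref{app:Count} that, for every complex $\beta$,
\begin{equation}\label{eq:Gain}
\Phi_\alpha\le(\ell+3)\av{\hat p^2}_c\,.
\end{equation}
Together with Eq.~\eqref{eq:Production}, this establishes Eq.~\eqref{eq:Drift} with
\begin{equation}
a=\frac{1-\epsilon}2\,,\qquad b=\frac{2\epsilon(\ell+3)}{1-\epsilon}\,,\qquad\theta'=\theta\,.
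\end{equation}

With $x=\ln(1/\epsilon)$ we choose
\[
M=\lceil x/\sqrt\epsilon\,\rceil\,,\qquad\kappa=\frac1{Mx}\,,\qquad\theta=\frac\kappa x\,.
\]
Then $\ell=\ln(1+Mx^2)$ and $b=\epsilon\,[x+6\ln x+O(1)]$. Equation~\eqref{eq:Bound} becomes
\begin{equation}\label{eq:Lower}
\bar E\ge\frac{1-O(\ln x/x)}{\sqrt{\epsilon x}}\,.
\end{equation}
The bounds~\eqref{eq:Upper} and~\eqref{eq:Lower} prove Eq.~\eqref{eq:Main}.

\emph{Discussion}. The two detection methods have been compared under identical control resources, so the gap between Eqs.~\eqref{eq:R1} and~\eqref{eq:Main} comes from the detector. The lower bounds remain valid under any restriction of the controls. They do not cover a modulated or nonclassical probe, or detectors that store the field coherently before measuring it.

The cooling protocols are statements of principle, because the reset requires fast non-Gaussian unitaries and a large peak momentum. For the EIT readout the Lamb-Dicke limit has to be taken first. The Doppler shift at the peak momentum must stay inside the transparency window, and the recoil of the roughly $1/\epsilon$ photons scattered in a reset must be negligible.

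\section{Conclusion}

We have determined how the collection efficiency limits feedback cooling with a linear probe of constant strength. The energy $\hbar\nu/(2\sqrt\epsilon)$ is the exact optimum for homodyne detection with arbitrary feedback. Photon counting lowers the time-averaged energy for every $\epsilon<1$, and at low efficiency the optimum is $\hbar\nu/\sqrt{\epsilon\ln(1/\epsilon)}$ to leading order.

The exact optimum at a fixed intermediate efficiency remains open. It is also open how much of the gain survives with bounded control fields, or outside the Lamb-Dicke regime.

\appendix

\section{Construction of the reset}\label{app:Reset}

In this appendix we prove Eqs.~\eqref{eq:Cost} and~\eqref{eq:Accuracy}. The signalling scheme is that of Ref.~\cite{ALW}. In the quantum problem we must also realize it by unitaries and control the back action of all scattered photons, including the undetected ones.

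\emph{Encoding}. Divide the momentum axis into bins $[m,m+1]$ with $m\in\mathbb Z$. The functions
\begin{equation}
\chi_{mk}(p)=\sqrt2\,\sin[\pi k(p-m)]\,,\qquad k\ge1\,,
\end{equation}
each supported in its bin $m$, form an orthonormal basis. They vanish at the edges of the bins. For states with finite $\av{m^2+k^2}$ we therefore have
\begin{equation}
\av{\hat z^2}=\pi^2\av{k^2}\,,\qquad\av{\hat p^2}\le\av{(|m|+1)^2}\,.
\end{equation}

Fix an integer $K>N$. List the pairs $(m,k)$ beginning with $(0,1),\dots,(K-1,1)$, followed by all other pairs in order of nondecreasing $m^2+k^2$. Let $U$ be the unitary which maps the trap level $|n\rangle$ to the basis function at position $n=0,1,\dots$ of this list. The number of pairs with $m^2+k^2\le\xi$ grows linearly with $\xi$. Hence there is a constant $C$, depending on $K$, such that
\begin{equation}\label{eq:Compare}
(n+1)/C\le m^2+k^2\le C(n+1)\,.
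\end{equation}
In particular, $W=\av{(|m|+1)^2+\pi^2k^2}$ is finite in the state $U\mu U^\dag$.

\emph{Protocol}. Choose an integer $Q\ge K$ and a number $R>0$. Apply $U$ and set $H=0$. For $j=N,\dots,K-1$ in turn, exchange the bins $j$ and $Q$ by rigid translations, wait for a slot of length $R/(\epsilon Q^2)$, and exchange them back.

At the first click, exchange the bins back immediately, record the current slot as $j_*$, and skip all remaining exchanges. If there is no click, set $j_*=0$. In either case wait until
\[
\tau=\frac{(K-N)R}{\epsilon Q^2}\,.
\]
Finally apply $U^\dag$ and interchange the trap levels $0$ and $j_*$. In what follows, $m$ labels the bin in which the atom started.

\emph{Click statistics}. Between exchanges all operators in Eq.~\eqref{eq:SME} are functions of $\hat p$. The joint statistics of momentum and clicks are thus those of a classical particle of fixed momentum $p$, which produces clicks at the Poisson rate $\epsilon p^2$.

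An atom which is not currently raised to bin $Q$ has $|p|\le|m|+1$. This includes an atom with $m=Q$, whose momentum is only lowered by the exchanges. The probability that such an atom causes a click is at most $\epsilon W\tau$. A raised atom fails to click during its slot with probability at most $e^{-R}$. Except with probability $e^{-R}+\epsilon W\tau$ we therefore have
\begin{equation}\label{eq:Decode}
j_*=\begin{cases}m&\text{if }N\le m<K\,,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Back action}. Consider the kernel $\mu(p,p')$ with both arguments in the same bin, and follow it through the translations. The noise term in Eq.~\eqref{eq:SME} has zero mean, and the translations leave $p-p'$ unchanged. After a time $t$ the kernel, averaged over records, has therefore been multiplied by
\begin{equation}\label{eq:Dephase}
e^{-t(p-p')^2/2}\,,
\end{equation}
independently of $Q$. This is the effect of a random displacement of $\hat z$ with variance $t$. Hence $\av{\hat z^2}=\pi^2\av{k^2}$ grows by exactly $t$, and the distribution of $m$ is unchanged. Since $|p-p'|\le1$, the population of each $\chi_{mk}$ tends to its initial value for $\tau\to0$.

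\emph{Energy}. An atom raised to momentum $p$ stays there for a mean time of at most $1/(\epsilon p^2)$. On average it thus contributes at most $1/(2\epsilon)$ to $\frac12\int p^2dt$. The probability of being raised is at most $\sum_{n\ge N}P_n$, because the levels $n<N$ are encoded in bins that are never raised. Adding the remaining contributions gives
\begin{equation}\label{eq:CostA}
\int_0^\tau\mathbb E\av{\hat h}_c\,dt\le\frac1{2\epsilon}\sum_{n\ge N}P_n+\frac{\tau(W+\tau)}2\,.
\end{equation}

\emph{Limits}. At fixed $K$ let $R,Q\to\infty$ in such a way that $\tau\to0$. Then Eq.~\eqref{eq:CostA} gives Eq.~\eqref{eq:Cost}. By Eqs.~\eqref{eq:Decode} and~\eqref{eq:Dephase}, each final population $P'_n$ tends to $P_n^{(K)}$, the distribution in which the weight with $N\le n<K$ has been moved to $n=0$.

The populations of the $\chi_{mk}$ converge individually, and $\av{m^2+k^2}$ converges to its initial value. By Scheff\'e's lemma these populations also converge in the $\ell^1$ norm with weight $m^2+k^2$. The final interchange affects only the finitely many levels $n<K$. Equation~\eqref{eq:Compare} then gives $\sum_n(n+1)|P'_n-P_n^{(K)}|\to0$. Finally,
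\[
\sum_n(n+1)|P_n^{(K)}-P^*_n|\le2\sum_{n\ge K}(n+1)P_n\,,
\]
and the right side is less than $\delta/2$ if $K$ was chosen large enough. This proves Eq.~\eqref{eq:Accuracy}.

\section{Entropy balance for a counting channel}\label{app:Count}

In this appendix we prove Eq.~\eqref{eq:Gain}, writing $\mu$ for $\mu_c$. The generators $\mD[\hat p]$ and $\mD[\hat c]$, with $\hat c=\hat p+\beta$, differ by a Hamiltonian term, which does not affect $F$. Equation~\eqref{eq:Count} therefore gives
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi={}&\av{\hat c^\dag\hat c}\left[F\!\left(\frac{\hat c\mu\hat c^\dag}{\av{\hat c^\dag\hat c}}\right)-F(\mu)\right]\\
&+\Tr\left\{f'(\mu)\,\mu\left(\av{\hat c^\dag\hat c}-\hat c^\dag\hat c\right)\right\}.
\end{split}
\end{equation}

We extend $F$ to unnormalized operators by $\hat F(\sigma)=(\Tr\sigma)\,F(\sigma/\Tr\sigma)$. The gradient of $\hat F$ at a normalized state $\rho$ is
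\begin{equation}
g(\rho)=f'(\rho)-\Tr\{\rho f'(\rho)-f(\rho)\}\,.
\end{equation}
Since $\lambda f'(\lambda)-f(\lambda)=\lambda-\theta\ln(1+\lambda/\theta)$ lies in $[0,\lambda]$, we have $-1\le g\le\ell$. Equation~\eqref{eq:Phi} now takes the form
\[
\Phi=\hat F(\hat c\mu\hat c^\dag)-\Tr\{g(\mu)\mu\,\hat c^\dag\hat c\}\,.
\]

Define the Hilbert-Schmidt operators $Y=\hat p\sqrt\mu$ and $X_t=\beta\sqrt\mu+tY$, and the function $\varphi(t)=\hat F(X_tX_t^\dag)$. Then $\varphi(0)=|\beta|^2\Tr\{g(\mu)\mu\}$ and $\varphi'(0)=2\,{\rm Re}\,\beta\,\Tr\{g(\mu)\mu\hat p\}$. It follows that
\begin{equation}\label{eq:Taylor}
\begin{split}
\Phi&=\varphi(1)-\varphi(0)-\varphi'(0)-\Tr\{g(\mu)\mu\hat p^2\}\\
&\le\tfrac12\sup_{0<t<1}\varphi''(t)+\av{\hat p^2}\,.
\end{split}
\end{equation}

For $t>0$ the operator $X=X_t$ is nonzero, because $\hat p$ has no eigenvectors. The function $\hat F(XX^\dag)$ is homogeneous of degree two in $X$. Its second derivative in the direction $Y$ is therefore unchanged when $X$ is rescaled, and we may assume $\Tr XX^\dag=1$.

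We choose left and right bases in which $X_{ij}=\sqrt{\lambda_i}\,\delta_{ij}$, padding with zeros if necessary. From here on $\lambda_i$, $d_{ij}$ and the eigenvalues $g_i$ of the gradient refer to $\rho=XX^\dag$. The chain rule gives
\begin{equation}\label{eq:Hessian}
\varphi''=2\sum_{ij}g_i|Y_{ij}|^2+\sum_{ij}d_{ij}|\Delta_{ij}|^2\,,
\end{equation}
with
\[
\Delta=XY^\dag+YX^\dag-\rho\Tr(XY^\dag+YX^\dag)\,.
\]

The diagonal elements are $\Delta_{ii}=2\sqrt{\lambda_i}\,b_i$, where $(b_i)$ is the projection of the vector $({\rm Re}\,Y_{ii})$ orthogonal to the unit vector $(\sqrt{\lambda_i})$. Since $\lambda_id_{ii}\le1$, the terms with $i=j$ in Eq.~\eqref{eq:Hessian} sum to at most $2(\ell+2)\sum_i|Y_{ii}|^2$.

For a pair $i\ne j$ with $\lambda_i\ge\lambda_j$, the terms $ij$ and $ji$ together are twice
\[
g_i|Y_{ij}|^2+g_j|Y_{ji}|^2+d_{ij}\left|\sqrt{\lambda_j}\,Y_{ij}+\sqrt{\lambda_i}\,Y_{ji}^*\right|^2 .
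\]
The definition of $d_{ij}$ implies $g_j+\lambda_id_{ij}=g_i+\lambda_jd_{ij}$. After expanding the square, this expression is therefore at most
\[
\left(g_i+\lambda_jd_{ij}+\sqrt{\lambda_i\lambda_j}\,d_{ij}\right)\left(|Y_{ij}|^2+|Y_{ji}|^2\right).
\]
By Eq.~\eqref{eq:Means} the first factor does not exceed $\ell+2$.

Summing all terms, we find
\[
\varphi''\le2(\ell+2)\Tr YY^\dag=2(\ell+2)\av{\hat p^2}\,.
\]
Inserting this into Eq.~\eqref{eq:Taylor} proves Eq.~\eqref{eq:Gain}.

\end{document}
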